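# Uniform consistency of quantiles on Riemannian manifolds: a proof by packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hallin and Liu (2024) define distribution and quantile functions on a compact Riemannian manifold by optimal transport. Their main theorem asserts the uniform consistency of the empirical versions, conditional and unconditional. Its hard part is the continuity of the population maps, which so far has been imported from the regularity theory of Monge–Ampère-type equations. We prove the theorem, continuity included, from Kantorovich duality and textbook Riemannian geometry. Continuity follows from one midpoint inequality and a packing of disjoint translates into a convex set. Our statement assumes a density bounded below as well as above and, for regression, specifies the grids and the modes of convergence. Counterexamples show that the original statement needs such amendments.

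## 1. Measure transportation on a compact manifold

Let $\mathcal M$ be a smooth, compact, connected Riemannian manifold of dimension $p$ without boundary. Write $d$ for its distance, $\mathrm U$ for its normalized volume, and $c=d^2/2$. The geometric facts we use are listed in Appendix A.

Transport-based quantiles were introduced on spheres by Hallin, Liu and Verdebout (2024), and on general $\mathcal M$ by Hallin and Liu (2024), henceforth HL. The main result of HL is a Glivenko–Cantelli theorem (their Proposition 3.1), with its extension to quantile regions, contours, and regression (their Propositions 3.2 and 4.3). Their proof combines a graphical convergence argument from the spherical case with the continuity theory of Loeper (2009, 2011).

Loeper's theory requires strictly positive cost-sectional curvature, which product manifolds do not have. For nonnegative curvature, continuity is due to Figalli, Kim and McCann (2013a), with another proof by Guillen and Kitagawa (2015). Both develop Alexandrov-type estimates for general costs and then follow the localization argument of Caffarelli (1990). OpenAI (2026a, 2026b) recently obtained Hölder continuity from the curvature condition and two-sided density bounds alone. That result is stronger than the one needed here, and its proof is much longer.

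We use none of these results, and no Alexandrov estimate, $c$-cone, or John ellipsoid. The only input from transport theory in our consistency proofs is duality (Villani, 2009, Theorem 5.10).

**Proposition 1.1.** *Any two probability measures on $\mathcal M$ admit an optimal plan for the cost $c$. There are $\operatorname{diam}(\mathcal M)$-Lipschitz functions $\psi,\phi$ such that the gap*
$$D(y,z):=c(y,z)+\psi(y)-\phi(z)$$
*vanishes on the support of every optimal plan and satisfies $\min D(y,\cdot)=\min D(\cdot,z)=0$ for all $y,z$.*

From now on, $D$ is a gap for $(\mathrm P,\mathrm U)$, where $\mathrm P$ is absolutely continuous, and $Z:=\{D=0\}$.

Let $(y,z)\in Z$. If $\psi$ is differentiable at $y$, then (A.2) shows that every minimizing velocity from $y$ to $z$ equals $\nabla\psi(y)$. If $\phi$ is differentiable at $z$, every minimizing velocity from $z$ to $y$ likewise equals $-\nabla\phi(z)$. By Rademacher's theorem, $D(y,\cdot)$ therefore has a single zero $\mathbf F(y)$ for almost every $y$, and $D(\cdot,z)$ has a single zero $\mathbf Q(z)$ for almost every $z$. These are the optimal maps of McCann (2001). HL call them the *distribution function* and the *quantile function* of $\mathrm P$.

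## 2. Distribution and quantile functions

### 2.1. Regularity conditions

Let $I(y)\subset T_y\mathcal M$ be the injectivity domain of $y$.

**Assumption 1.** For all $y$ and $\xi\in T_y\mathcal M$, the function $v\mapsto-\operatorname{Hess}_y c(\cdot,\exp_yv)(\xi,\xi)$ is convex along every segment of $I(y)$ orthogonal to $\xi$.

**Assumption 2.** Every $I(y)$ is convex.

**Assumption 3.** (i) The density of $\mathrm P$ lies between two positive constants. (ii) For some $\delta>0$, $d(\mathbf F(y),\operatorname{Cut}(y))\ge\delta$ for almost every $y$.

Assumption 1 is the weak form of the condition of Ma, Trudinger and Wang (2005). It restates Assumption 2 of HL, since the second derivative along such a segment is $2/3$ of the cost-sectional curvature. Our Assumptions 2 and 3(ii) are their Assumptions 3 and 4. We use only the four derivatives of $c$ provided by their Assumption 1, and we do not need their Assumption 5.

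The lower bound in Assumption 3(i) is an addition. HL require a nonvanishing density only of the target of $\mathbf F$, whereas $\mathrm P$ is the target of $\mathbf Q$. Proposition 3.2 shows that this bound cannot simply be omitted.

### 2.2. Continuity

**Proposition 2.1.** *Under Assumptions 1–3, $Z$ is the graph of a homeomorphism $\mathbf F$ of $\mathcal M$, with inverse $\mathbf Q$.*

All proofs are in Appendix B. This one compares the volumes of the *sections*
$$S_z(h):=\{y:D(y,z)\le h\},\qquad T_y(h):=\{z:D(y,z)\le h\}.$$
Conservation of mass makes $T_y$ and $S_z$ comparable in volume whenever $(y,z)\in Z$. Suppose that a whole segment $(y_t)_{0\le t\le1}$ were matched with one point $z$. Then $T_{y_{1/2}}$ and $T_{y_0}$ would be comparable. But if $y_0$ is extremal, $T_{y_{1/2}}$ is only a thin slice of $T_{y_0}$, and arbitrarily many half-size copies of that slice fit into $T_{y_0}$.

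**Remark 2.1.** Several ingredients have predecessors. Lemma B.1 is a quantitative form of Loeper's maximum principle, close to the quantitative quasiconvexity of Guillen and Kitagawa (2015). Proofs of that principle by differential inequalities are due to Kim and McCann (2010) and, across the cut locus, to Figalli, Rifford and Villani (2011). We cross the cut locus by the device of Calabi (1958). The convexity of sections was observed by Liu (2009) and by Figalli, Kim and McCann (2013a). In the Euclidean case, Jhaveri and Savin (2022) combine mass balance with disjoint sets to prove an Alexandrov-type principle. What we believe to be new is the direct comparison of $T_{y_{1/2}}$ with $T_{y_0}$, which makes such a principle unnecessary.

## 3. Empirical distribution and quantile functions

### 3.1. The Glivenko–Cantelli theorem

The next lemma needs none of Assumptions 1–3. It is the standard compactness argument for potentials (compare Santambrogio, 2015, Theorem 1.52). See Segers (2022) for related Euclidean results.

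**Lemma 3.1.** *Let $\mathrm P_n\to\mathrm P$ and $\mathrm U_n\to\mathrm U$ weakly, and let $\gamma_n$ be an optimal plan for $(\mathrm P_n,\mathrm U_n)$. If $A$ is compact and $D(y,\cdot)$ has a single zero for each $y\in A$, then*
$$\sup\{d(z,\mathbf F(y)):(y,z)\in\operatorname{supp}\gamma_n,\ y\in A\}\to0,$$
*where $\sup\emptyset=0$. The same holds for $\mathbf Q$, with the two variables exchanged.*

Let $Y_1,Y_2,\dots$ be i.i.d. with distribution $\mathrm P$. Let $\{u^{(n)}_1,\dots,u^{(n)}_n\}$ be grids, possibly random, whose empirical distributions a.s. converge weakly to $\mathrm U$. Denote by $\mathbf F^{(n)}$ an optimal matching of $Y_1,\dots,Y_n$ with the grid, and by $\mathbf Q^{(n)}$ its inverse.

**Proposition 3.1 (Glivenko–Cantelli).** *Under Assumptions 1–3, almost surely,*
$$\max_{i\le n}d\big(\mathbf F^{(n)}(Y_i),\mathbf F(Y_i)\big)\to0\quad\text{and}\quad\max_{i\le n}d\big(\mathbf Q^{(n)}(u_i^{(n)}),\mathbf Q(u_i^{(n)})\big)\to0.\tag{3.1}$$
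*Without these assumptions, the first limit holds whenever $\psi$ is differentiable at every point of $\operatorname{supp}\mathrm P$, and the second whenever $\phi$ is differentiable on $\mathcal M$.*

### 3.2. The lower bound on the density

HL state (3.1) for all bounded densities. Each of the two limits can fail in that generality.

**Proposition 3.2.** *There are distributions with bounded densities satisfying Assumptions 1–5 of HL, and deterministic grids converging weakly to $\mathrm U$, such that*

1. *on the circle, the second limit in (3.1) fails;*
2. *on the flat 3-torus, the first limit in (3.1) fails.*

## 4. Quantile regions, contours, and regression

### 4.1. Empirical conditional quantiles

Quantile contours are the $\mathbf Q$-images of reference contours $\mathcal C_\zeta(\tau)$, indexed by a pole $\zeta\in\mathcal M$ and an order $\tau\in[0,1]$. The reference regions are $\mathbb C_\zeta(\tau):=\bigcup_{t\le\tau}\mathcal C_\zeta(t)$.

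**Assumption 4.** Each $\mathcal C_\zeta(\tau)$ is the support of a probability measure $\nu_{\zeta,\tau}$, and $\int_0^1\nu_{\zeta,\tau}\,d\tau=\mathrm U$. The contours and the measures are continuous in $(\zeta,\tau)$, for the Hausdorff distance $d_H$ and for weak convergence respectively.

This holds for the caps, strips, and cubes of HL, with $\nu_{\zeta,\tau}$ uniform on the contour. It spells out what their construction requires. They postulate continuity in $\zeta$ at $\tau=0$ but use it for all $\tau$, and the integral identity is what makes their grids converge to $\mathrm U$.

Let $(X,Y),(X_1,Y_1),\dots$ be i.i.d., with $X$ in a Polish space. Let $\mathrm P_x$ be the distribution of $Y$ given $X=x$, with maps $\mathbf F(\cdot|x)$ and $\mathbf Q(\cdot|x)$. Given a center $\theta(x)\in\mathcal M$, such as a Fréchet mean, the pole is $\zeta(x):=\mathbf F(\theta(x)|x)$.

Nonnegative weights $w_j(x)=w_j(x;X_1,\dots,X_n)$ with sum one define $\mathrm P_x^{(n)}:=\sum_jw_j(x)\delta_{Y_j}$. If the weights are *consistent* in the sense of Stone (1977), then in particular
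$$\mathrm E\Big|\int g\,d\mathrm P^{(n)}_X-\int g\,d\mathrm P_X\Big|\to0\quad\text{for every continuous }g.\tag{4.1}$$

Given an estimator $\hat\theta(x)$, the procedure of HL has two steps. All choices in it are taken to be measurable.

**Step 1.** Couple $\mathrm P_x^{(n)}$ optimally with an $N$-point grid that converges weakly to $\mathrm U$. Let $Y_*$ be the positively weighted observation nearest to $\hat\theta(x)$, and let $\hat\zeta$ be a gridpoint receiving mass from $Y_*$.

**Step 2.** Write $N=N_0+N_RN_S$, with $N_R,N_S\to\infty$ and $N_0<N_S$. Unless the sets $\mathcal C_\zeta(0)$ are single points, take $N_0=0$ or $N_0\to\infty$. Put $\tau_r:=r/(N_R+1)$. For $0\le r\le N_R$, draw a layer $G_r$ of $N_S$ independent points from $\nu_{\hat\zeta,\tau_r}$ ($N_0$ points if $r=0$). Couple $\mathrm P_x^{(n)}$ optimally with the resulting grid. For each gridpoint $u$, counted with multiplicity, let $\hat{\mathbf Q}(u|x)$ be an observation sending mass to $u$.

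HL select the partner of largest mass in both steps, but any partner will do. With $r$ ranging over the nonempty layers, the errors are
$$\begin{aligned}
\Delta_1(x)&:=\max_u d\big(\hat{\mathbf Q}(u|x),\mathbf Q(u|x)\big),\\
\Delta_2(x)&:=\max_r d_H\big(\hat{\mathbf Q}(G_0\cup\dots\cup G_r|x),\ \mathbf Q(\mathbb C_{\zeta(x)}(\tau_r)|x)\big),\\
\Delta_3(x)&:=\max_r d_H\big(\hat{\mathbf Q}(G_r|x),\ \mathbf Q(\mathcal C_{\zeta(x)}(\tau_r)|x)\big).
\end{aligned}$$

### 4.2. Consistency

**Proposition 4.1.** *Let Assumptions 1, 2, and 4 hold. Suppose that, for each $x$, $\mathrm P_x$ satisfies Assumption 3 and $\hat\theta(x)\to\theta(x)$ in probability. Let $N\to\infty$ and $n=n(N)\to\infty$.*

1. *If $\mathrm P_x^{(n)}\to\mathrm P_x$ weakly a.s., then $\Delta_1(x)\to0$ a.s.*
2. *If $\mathrm P_x^{(n)}\to\mathrm P_x$ weakly in probability, then $\Delta_1(x)$ and $\Delta_2(x)$ tend to zero in probability. So does $\Delta_3(x)$ if $\log N_R=o(N_S)$.*
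3. *If the weights are consistent, the conclusions of part 2 hold with $X$ in place of $x$.*

A constant covariate, equal weights, and $N=n$ give the consistency of the unconditional regions and contours.

**Remark 4.1.** HL claim $\Delta_1(x)\to0$ a.s. at every $x$ for all consistent weights. Consistency does not give this. Take $X$ uniform on $[0,1]$, $N=n$, and consistent nearest-neighbor weights. Move all the weight to $Y_1$ whenever $x=0$ or $X_n\le1/n$. The weights remain consistent, since the change has probability $1/n$. Yet $\hat{\mathbf Q}(\cdot|0)$ is always constant, and by Borel–Cantelli every $\hat{\mathbf Q}(\cdot|x)$ is constant infinitely often.

**Remark 4.2.** Some growth condition is needed for $\Delta_3$. For caps on the 2-sphere, a layer falls in a prescribed half of its parallel with probability $2^{-N_S}$. If $N_R\ge4^{N_S}$, this happens for some $\tau_r\in[1/3,2/3]$ with probability tending to one.

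## Appendix A. Facts from Riemannian geometry

Call $v\in T_y\mathcal M$ a *minimizing velocity* from $y$ to $z$ if $\exp_yv=z$ and $|v|=d(y,z)$. The injectivity domain $I(y)$ consists of the vectors $\lambda v$ with $v$ minimizing and $0\le\lambda<1$. The following facts are standard (Sakai, 1996).

- The set $\{(y,v):v\in I(y)\}$ is open. The exponential map carries it diffeomorphically onto the open symmetric set $\mathcal M_*^2:=\{(y,z):z\notin\operatorname{Cut}(y)\}$. We write $v=\log_yz$ for the inverse.
- On $\mathcal M_*^2$, the cost is smooth and $\nabla_yc(y,z)=-\log_yz$. By Hessian comparison, $\operatorname{Hess}_yc$ is uniformly bounded above there.
- The cut time is continuous on the unit tangent bundle. Hence, if $y_k\to y$, every point of $\operatorname{Cut}(y)$ is a limit of points of $\operatorname{Cut}(y_k)$.

Let $v$ be a minimizing velocity from $y$ to $z$, and let $0<\lambda<1$. The triangle inequality and $(a+b)^2\le a^2/\lambda+b^2/(1-\lambda)$ give
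$$c(y',z)\le\lambda^{-1}c(y',\exp_y\lambda v)+(1-\lambda)|v|^2/2,\quad\text{with equality at }y'=y.\tag{A.1}$$
The right-hand side is smooth near $y$. So, along a smooth curve $y_s$ leaving $y$ with velocity $w$,
$$c(y_s,z)-c(y,z)\le-s\langle v,w\rangle+o(s).\tag{A.2}$$

## Appendix B. Proofs

**Lemma B.1 (midpoint inequality).** *Let Assumptions 1 and 2 hold, and let $K\subset I(z_0)$ be compact and convex. There is $\alpha\in(0,1/2)$ with the following property. For $q_0,q_1\in K$ and $z\in\mathcal M$, put $y_t:=\exp_{z_0}((1-t)q_0+tq_1)$ and $f(t):=c(y_t,z_0)-c(y_t,z)$. Then*
$$f(1/2)\le\alpha\min\{f(0),f(1)\}+(1-\alpha)\max\{f(0),f(1)\}.\tag{B.1}$$

**Proof.** Assume $q_0\ne q_1$. All constants depend only on $\mathcal M$ and $K$. Fix $t$, and put $y=y_t$, $\xi=\dot y_t$, and $v_0=\log_yz_0$. Then $0<|\xi|\le C$ and $|\ddot y_t|\le C|\xi|^2$. For $v\in I(y)$, let
$$\begin{aligned}H(v)&:=\partial_s^2\big|_{s=t}\big[c(y_s,z_0)-c(y_s,\exp_yv)\big]\\&\phantom{:}=|q_1-q_0|^2-\operatorname{Hess}_yc(\cdot,\exp_yv)(\xi,\xi)+\langle v,\ddot y_t\rangle.\end{aligned}$$
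This function has three properties.

- It is convex along segments orthogonal to $\xi$, by Assumption 1.
- It vanishes at $v_0$. So does its gradient, because $\nabla_zc(y_s,z_0)=-(1-s)q_0-sq_1$ is affine in $s$.
- It satisfies $H\ge-C|\xi|^2$ on $I(y)$. By compactness, $\|\nabla^2H\|\le C|\xi|^2$ on a ball $B(v_0,\rho)\subset I(y)$ of fixed radius.

Let $v'$ be the orthogonal projection of $v$ onto the line $v_0+\mathbb R\xi$. If $|v'-v_0|<\rho$, then $[v',v]\subset I(y)$ by Assumption 2, and
$$H(v)\ge H(v')+\langle\nabla H(v'),v-v'\rangle\ge-C'|\xi|^2|v'-v_0|.$$
If $|v'-v_0|\ge\rho$, the same lower bound follows from $H\ge-C|\xi|^2$. Since $|\xi||v'-v_0|=|\langle v-v_0,\xi\rangle|$, there is a constant $\Lambda>0$ with
$$H(v)\ge-\Lambda|\langle v-v_0,\xi\rangle|\quad\text{for all }v\in I(y).\tag{B.2}$$

By symmetry, assume $f(0)\le f(1)$. Take $b>f(1)-f(0)$ and $\kappa(t):=(1-e^{-2\Lambda t})/(1-e^{-2\Lambda})$. Suppose that $f-b\kappa$ attains its maximum over $[0,1]$ at an interior point $t$. Let $v$ be a minimizing velocity from $y=y_t$ to $z$. By (A.1), the function
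$$s\mapsto c(y_s,z_0)-\lambda^{-1}c(y_s,\exp_y\lambda v)-b\kappa(s),$$
which is smooth near $t$, is also maximal at $t$. Its first two derivatives give
$$\langle v-v_0,\xi\rangle=b\kappa'(t),\qquad\lambda^{-1}H(\lambda v)+(1-\lambda^{-1})|q_1-q_0|^2\le-2\Lambda b\kappa'(t).$$
Apply (B.2) to $\lambda v$ and let $\lambda\uparrow1$. We get $-\Lambda b\kappa'(t)\le-2\Lambda b\kappa'(t)$, which is false.

The maximum is therefore at an endpoint, and by the choice of $b$ it is at $0$. Thus $f(1/2)\le f(0)+b\kappa(1/2)$. Let $b\downarrow f(1)-f(0)$ and set $\alpha:=1-\kappa(1/2)$. $\square$

**Proof of Proposition 2.1.** Let $\gamma$ be the optimal plan and $\Sigma\subset Z$ its support. Both projections of $\Sigma$ equal $\mathcal M$. By Assumption 3(ii) and the continuity of the cut time, $\Sigma\subset\mathcal M_*^2$. These facts and the density bounds are symmetric in the two variables, so each statement below has a mirror image.

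*Step 1: first variation.* Fix $z_0$, and let $K_0:=\{\log_{z_0}y:(y,z_0)\in\Sigma\}$. This is a nonempty compact subset of $I(z_0)$. Let $(y,z_0)\in Z$, let $v$ be a minimizing velocity from $z_0$ to $y$, and let $z_s$ be a smooth curve leaving $z_0$ with velocity $w$. Choose $y'_s$ with $(y'_s,z_s)\in\Sigma$. Since $D(y,z_0)=D(y'_s,z_s)=0$,
$$D(y,z_s)\le D(y,z_s)+D(y'_s,z_0)=[c(y,z_s)-c(y,z_0)]+[c(y'_s,z_0)-c(y'_s,z_s)].$$
Every sequence $s\downarrow0$ has a subsequence along which $y'_s\to\exp_{z_0}q$ for some $q\in K_0$. The second bracket then equals $s\langle q,w\rangle+o(s)$, and (A.2) bounds the first. Hence
$$0\le\limsup_{s\downarrow0}\frac{D(y,z_s)}s\le\max_{q\in K_0}\langle q-v,w\rangle.\tag{B.3}$$
As $w$ is arbitrary, $v\in\operatorname{conv}K_0\subset I(z_0)$. In particular, $Z\subset\mathcal M_*^2$.

*Step 2: sections.* As $h\downarrow0$, the compact sets $S_{z_0}(h)$ decrease to $S_{z_0}(0)$, which avoids $\operatorname{Cut}(z_0)$. For small $h$, their images under $\log_{z_0}$ therefore lie in a fixed compact convex set $K\subset I(z_0)$. In this chart, $\mathrm P$, $\mathrm U$, and Lebesgue measure are comparable on $K$. We write $\lesssim$ for an inequality that holds for small $h$ up to a factor independent of $h$. The factor may depend on the base points.

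Inequality (B.1) is unchanged when a constant is added to $f$. It therefore applies to
$$f(t)=D(y_t,z_0)-D(y_t,z),\qquad y_0,y_1\in S_{z_0}(h).$$
Its right-hand side is nondecreasing in $f(0)$ and in $f(1)$. We draw three consequences.

(a) *The set $\log_{z_0}S_{z_0}(h)$ is convex.* Choose $z$ with $D(y_{1/2},z)=0$. Then $D(y_{1/2},z_0)=f(1/2)\le h$. A closed set containing its midpoints is convex.

(b) *If $(y_0,z_0)\in Z$, then $\mathrm U(S_{z_0}(h))\lesssim\mathrm U(T_{y_0}(h/\alpha))$.* As $y_1$ ranges over $S_{z_0}(h)$, the midpoint $y_{1/2}$ ranges over a set $E$ that is, in the chart, a half-size copy of $S_{z_0}(h)$. If $D(y_{1/2},z)=0$, then
$$0\le f(1/2)\le-\alpha D(y_0,z)+(1-\alpha)h,$$
so $z\in T_{y_0}(h/\alpha)$. Thus $\gamma$ sends all the mass of $E$ into this set, and
$$\mathrm U(S_{z_0}(h))\lesssim\mathrm P(E)\le\mathrm U(T_{y_0}(h/\alpha)).$$

(c) *If $y_0,y_1\in S_{z_0}(0)$, then $T_{y_{1/2}}(\alpha h)\subset T_{y_0}(h)\cap T_{y_1}(h)$.* By (a), $f(t)=-D(y_t,z)$. So (B.1) gives $D(y_{1/2},z)\ge\alpha\max\{D(y_0,z),D(y_1,z)\}$.

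*Step 3: packing.* Suppose that $S_{z_0}(0)$ has more than one point. By Step 1, so does $K_0$. Choose $w$ such that $\langle\cdot,w\rangle$ is not constant on $K_0$. Let $q_0$ maximize it and $q_1$ minimize it over $K_0$, and define $y_t$ as in Lemma B.1. Inequality (B.1) survives a decrease of $\alpha$, so one $\alpha$ serves the three base points $z_0$, $y_0$, and $y_{1/2}$. Put $V(h):=\mathrm U(T_{y_0}(h))$.

Work in the chart $z\mapsto\log_{y_0}z-\log_{y_0}z_0$. There $z_0$ is the origin, $T_{y_0}(h)$ is convex, and $w$ becomes a vector $e$. By (B.3) and the choice of $q_0$,
$$D(y_0,se)=o(s)\quad\text{as }s\downarrow0.\tag{B.4}$$
The function $k:=D(y_1,\cdot)-D(y_0,\cdot)$ differs from $c(y_1,\cdot)-c(y_0,\cdot)$ by a constant. It is therefore smooth near the origin, with $\partial_ek(0)=\langle q_0-q_1,w\rangle>0$. Fix a small ball $B$ about the origin on which $\partial_ek\ge\beta>0$, and let
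$$A_h:=T_{y_{1/2}}(\alpha h)\cap B.$$

We first bound $\mathrm U(A_h)$ from below:
$$V(\alpha^3h)\lesssim\mathrm U(S_{z_0}(\alpha^2h))\lesssim\mathrm U(T_{y_{1/2}}(\alpha h))\lesssim\mathrm U(A_h).\tag{B.5}$$
The first inequality is the mirror image of (b), and the second is (b). For the third, note that $T_{y_{1/2}}(\alpha h)$ contains $z_0$ and is convex and uniformly bounded in the chart $\log_{y_{1/2}}$. A homothety of that chart, with center $z_0$ and a fixed small ratio, maps it into $A_h$.

We next bound $\mathrm U(A_h)$ from above. Fix an integer $J$ and put $x_j:=3jhe/\beta$ for $1\le j\le J$. By (c), $|k|\le h$ on $A_h$. Two points of $B$ that differ by $x_i-x_j$, with $i\neq j$, have values of $k$ at least $3h$ apart. Hence the $J$ sets $(A_h+x_j)/2$ are disjoint.

For small $h$, (B.4) puts every $x_j$ in the convex set $T_{y_0}(h)$, which also contains $A_h$ by (c). It therefore contains all $J$ sets, and their Lebesgue measures satisfy
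$$J\,2^{-p}|A_h|\le|T_{y_0}(h)|.$$
Since $J$ is arbitrary, $\mathrm U(A_h)=o(V(h))$.

With (B.5), this gives $V(\alpha^3h)=o(V(h))$. So $V(\alpha^{3m})$ decays faster than every geometric sequence in $m$. But $D$ is Lipschitz and $D(y_0,z_0)=0$, so $V(h)\gtrsim h^p$. This is a contradiction.

Every $S_z(0)$ is thus a single point, and by symmetry so is every $T_y(0)$. The two projections of the compact set $Z$ onto $\mathcal M$ are continuous bijections, hence homeomorphisms. $\square$

**Proof of Lemma 3.1.** Let $D_n$ be a gap for $(\mathrm P_n,\mathrm U_n)$, with $\psi_n$ normalized to vanish at a fixed point. We claim that $D_n\to D$ uniformly.

By compactness, every subsequence has a further one along which the potentials converge uniformly and $\gamma_n$ converges weakly. Call the limits $\psi',\phi',\gamma'$, and let $D'\ge0$ be the limit of $D_n$. Then $\gamma'$ couples $\mathrm P$ and $\mathrm U$, and $\int D'd\gamma'=0$.

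Let $\gamma$ be optimal for $(\mathrm P,\mathrm U)$. Since $D'-D$ is a function of $y$ plus a function of $z$, it has the same integral under $\gamma$ and $\gamma'$. That is,
$$\int D'\,d\gamma=-\int D\,d\gamma'\le0.$$
So both gaps vanish on $\operatorname{supp}\gamma$, whose second projection is $\mathcal M$. By the observation after Proposition 1.1, $\nabla\phi'=\nabla\phi$ almost everywhere. The Lipschitz function $\phi'-\phi$ is therefore constant, and $D'-D$ depends on $y$ only. As $\min D'(y,\cdot)=\min D(y,\cdot)=0$, we get $D'=D$. This proves the claim.

Now take $(y_n,z_n)\in\operatorname{supp}\gamma_n$ with $y_n\in A$, and any limit point $(y,z,z')$ of $(y_n,z_n,\mathbf F(y_n))$. Then $y\in A$ and $D(y,z)=D(y,z')=0$, so $z=z'$. Hence $d(z_n,\mathbf F(y_n))\to0$. The argument for $\mathbf Q$ is the same. $\square$

**Proof of Proposition 3.1.** The empirical distribution of the sample a.s. converges weakly to $\mathrm P$, and an optimal matching is an optimal plan. Apply Lemma 3.1 with $A=\operatorname{supp}\mathrm P$ for $\mathbf F$ and $A=\mathcal M$ for $\mathbf Q$. The zeros are unique by Proposition 2.1, or by the assumed differentiability. $\square$

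**Proof of Proposition 4.1.** *The quantile function.* Let $\mathrm U_N$ be the empirical distribution of the grid of Step 2, and let $g$ be continuous. Given $\hat\zeta$, the mean of $\int g\,d\mathrm U_N$ is, up to $O(1/N_R)$, a Riemann sum for $\int_0^1\!\int g\,d\nu_{\hat\zeta,\tau}\,d\tau=\int g\,d\mathrm U$. It converges uniformly in $\hat\zeta$. By Hoeffding's inequality, the probability of a fixed deviation from this mean is summable in $N$. Using countably many $g$, we get $\mathrm U_N\to\mathrm U$ a.s.

Proposition 2.1 and Lemma 3.1 now give part 1. Passing to a.s. convergent subsequences gives the claim on $\Delta_1$ in part 2.

*The pole.* Since $\mathrm P_x$ has full support, $d(\theta(x),\operatorname{supp}\mathrm P_x^{(n)})\to0$, and so $Y_*\to\theta(x)$, in probability. The pair $(Y_*,\hat\zeta)$ lies in the support of the plan of Step 1. Lemma 3.1 and the continuity of $\mathbf F(\cdot|x)$ give $\hat\zeta\to\zeta(x)$ in probability.

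*The layers.* Fix $\varepsilon>0$ and an $\varepsilon$-net of $\mathcal M$ with $m$ points. The mass $\nu_{\zeta,\tau}(B(z,2\varepsilon))$ of the open ball is positive and lower semicontinuous on the compact set $\{(\zeta,\tau,z):d(z,\mathcal C_\zeta(\tau))\le\varepsilon\}$. It is therefore at least some $a>0$ there. Applying this at the points of the net gives, for $r\ge1$,
$$\Pr\big\{d_H(G_r,\mathcal C_{\hat\zeta}(\tau_r))>3\varepsilon\big\}\le m(1-a)^{N_S}.\tag{B.6}$$
For a nonempty $G_0$, the corresponding probability tends to zero by the condition on $N_0$. If $\log N_R=o(N_S)$, a union bound yields $\max_rd_H(G_r,\mathcal C_{\hat\zeta}(\tau_r))\to0$ in probability.

For regions, fix $\eta>0$ and apply (B.6) only to the boundedly many layers $r'=1+j\lceil\eta N_R\rceil$, $j\ge0$. For large $N$ and every $r\ge1$, each $t\le\tau_r$ is within $2\eta$ of some such $\tau_{r'}$ with $r'\le r$. Moreover, $G_0\cup\dots\cup G_r\subset\mathbb C_{\hat\zeta}(\tau_r)$. As $\eta$ is arbitrary and the contours are uniformly continuous,
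$$\max_rd_H\big(G_0\cup\dots\cup G_r,\ \mathbb C_{\hat\zeta}(\tau_r)\big)\to0\quad\text{in probability}.$$

Uniform continuity also lets us replace $\hat\zeta$ by $\zeta(x)$ in both limits. Let $\omega$ be the modulus of continuity of $\mathbf Q(\cdot|x)$. Any nonempty set $G$ of gridpoints and any nonempty compact set $C$ satisfy
$$d_H\big(\hat{\mathbf Q}(G|x),\mathbf Q(C|x)\big)\le\Delta_1(x)+\omega(d_H(G,C)).$$
This proves part 2.

*Consistent weights.* Metrize weak convergence by $\varrho(\mu,\nu):=\sum_k2^{-k}|\int g_k\,d(\mu-\nu)|$, with $(g_k)$ dense in the unit ball of $C(\mathcal M)$. By (4.1), $\mathrm E\varrho(\mathrm P_X^{(n)},\mathrm P_X)\to0$. Every subsequence thus has a further one along which $\mathrm E\varrho(\mathrm P_x^{(n)},\mathrm P_x)\to0$ for almost every value $x$ of $X$. Part 2 applies along it at each such $x$. Since $X$ is independent of the sample and the grid draws, dominated convergence gives part 3. $\square$

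**Proof of Proposition 3.2.** We work on $\mathbb R^p/2\pi\mathbb Z^p$, which satisfies Assumptions 1–3 and 5 of HL. If $u$ is convex on $\mathbb R^p$ and $u-|y|^2/2$ is periodic, then $\nabla u$ induces the unique optimal map from an absolutely continuous measure to its image (Cordero-Erausquin, 1999).

In each example we find such maps $\mathbf F_k\to\mathbf F$ a.e., and open sets $O_k\subset\mathcal M^2$ charged by the plans $(\mathrm{id},\mathbf F_k)\#\mathrm P$. On $O_k$, the relevant error, $d(y,\mathbf Q(z))$ or $d(z,\mathbf F(y))$, will exceed a fixed $\eta>0$.

This suffices. For each $k$, choose grids of distinct points converging to $\mathbf F_k\#\mathrm P$. Weak limits of optimal plans are optimal (Villani, 2009, Theorem 5.20), so the empirical plans a.s. converge to $(\mathrm{id},\mathbf F_k)\#\mathrm P$. Choose increasing $n_k$ such that, for $n\ge n_k$, the $k$th grid is within $1/k$ of its limit in the metric $\varrho$, and its plan has an atom in $O_k$ with probability at least $1-1/k$. Use the $k$th grid for $n_k\le n<n_{k+1}$. These grids converge to $\mathrm U$, while the error exceeds $\eta$ with probability tending to one.

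*The circle.* Let $\mathrm P$ be uniform on $[-\pi/2,\pi/2]$. Then $\mathbf F(y)=2y$ there, $\mathbf F=\pi$ on $[\pi/2,3\pi/2]$, and $\mathbf Q(z)=z/2$ on $(-\pi,\pi)$. No point moves by more than $\pi/2$, so Assumption 4 of HL holds.

Let $\chi$ be smooth and periodic, with mean zero and $\chi=1$ on $[\pi/2,3\pi/2]$. For large $k$, the map $\mathbf F_k:=\mathbf F+\chi/k$ is nondecreasing and its displacement has mean zero, so it has the required form. Its plan charges $O_k:=(\frac\pi2-\frac12,\frac\pi2)\times(\pi,\pi+1)$, on which $d(y,\mathbf Q(z))>2$.

*The 3-torus.* We use a variant of an example of Mooney (2016, Proposition 2.1). For $y=(y',t)\in\mathbb R^2\times\mathbb R$, put
$$r=|y'|,\qquad g(r)=(r-1)_+^3,\qquad u_0=(t^2+g^2)^{1/2}.$$
The function $u_0$ is convex, and is $C^2$ off the disc $\{t=0,\ r\le1\}$. Off this disc, its Hessian determinant is zero for $r\le1$, while for $r>1$
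$$0<\det\nabla^2u_0=\frac{g^4g'g''}{r\,u_0^5}\le\frac{g'g''}g=18.$$

Let $\widetilde\max$ be a mollification of the maximum of two numbers that equals the maximum when they differ by at least 1. For a large constant $L$, set
$$u:=2+\frac1{2L}\,\widetilde\max\{u_0,\ L(|y|^2-4)\}\quad\text{on }\{|y|\le3\}.$$
This function is convex. It equals $2+u_0/(2L)$ near the disc and $|y|^2/2$ near $\{|y|=3\}$. Extend $u-|y|^2/2$ by zero to $[-\pi,\pi]^3$, and then periodically.

The measure $\mathrm P:=(\det\nabla^2u)\,\mathrm U$ has a bounded density. The subgradients of $u$ on the disc fill only a segment, and almost every vector is a subgradient at exactly one point. By the area formula, $\mathbf F=\nabla u$ therefore pushes $\mathrm P$ forward to $\mathrm U$. On the ball, $\nabla u(y)$ is a convex combination of $y$ and $\nabla u_0(y)/(2L)$. Points thus move by at most $3+O(1/L)<\pi$, and Assumption 4 of HL holds.

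Take $\mathbf F_k(y):=\mathbf F(y+e_3/k)-e_3/k$, which has the required form. For large $k$, the open set
$$E_k:=\Big\{0<g<\tfrac1{3k},\ -\tfrac2{3k}<t<-\tfrac1{3k}\Big\}$$
has positive $\mathrm P$-measure, and $\mathbf F$ is continuous on it. On $E_k$, the third coordinate of $\mathbf F$ lies in $(-\frac1{2L},0)$, while that of $\mathbf F_k$ lies in $(\frac1{2\sqrt2L}-\frac1k,\frac1{2L})$. So we may take $O_k:=\{(y,z):y\in E_k,\ d(z,\mathbf F(y))>1/(4L)\}$. $\square$
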